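\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Oe}{\widehat{OE}}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\hG}{\widehat G}
\newcommand{\hB}{\widehat B}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\fix}{fix}

\title{The genus of a free product with finite amalgamation via actions on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
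We give a short proof of the formula of de Bessa, Porto and Zalesskii for the profinite genus of a free product $G_1*_HG_2$ of $\Oe$-groups with finite amalgamation, including its symmetric cases. Two counting arguments with finite permutation actions replace the structure theory of groups acting on profinite trees. The same method describes the set $\widetilde N^+$ appearing in the formula by a condition inside the finite group $\Out(H)$.
\end{abstract}

\section{Introduction}

Non-isomorphic finitely generated residually finite groups may have isomorphic profinite completions. Within a family $\W$ this is measured by the \emph{genus} $g(G,\W)$, the number of isomorphism classes of groups $B\in\W$ with $\hB\cong\hG$. Grunewald and Zalesskii \cite[Section 4]{GZ} showed that the phenomenon already occurs for amalgamated free products of finite groups. One is thus led to the following question.

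\begin{question}
Let $H$ be a finite common subgroup of $G_1$ and $G_2$, and let $\W$ be the family of amalgamated free products obtained by identifying the two copies of $H$ in all possible ways. What is the genus of $G=G_1*_HG_2$ in $\W$?
\end{question}

De Bessa, Porto and Zalesskii \cite{BPZ} answered it when $G_1$ and $G_2$ are \emph{$\Oe$-groups}. These are the finitely generated residually finite groups whose profinite completion fixes a vertex in each of its actions on a profinite tree with finite edge stabilizers.

To state their result, let $A_i\le\hA_i$ be the subgroups of $\Out(H)$ induced by those automorphisms of $G_i$, respectively of $\hG_i$, that preserve $H$ (the hat on $A_i$ is only a label). Put
$$N^+=\{n\in N_{\hG}(H)\mid \overline{\langle G_1,n^{-1}G_2n\rangle}=\hG\},\qquad \K=\hA_2\widetilde N^+\hA_1,$$
where $\widetilde N^+$ is the image of $N^+$ in $\Out(H)$. Following \cite{BPZ}, call $G$ \emph{symmetric} if some isomorphism $\gamma:G_1\to G_2$ maps $H$ onto $H$, and \emph{profinitely symmetric} if some isomorphism $\gamma:\hG_1\to\hG_2$ does. In these cases fix $\gamma$, of the first kind if possible, let $\xi$ be its restriction to $H$, and put $\cS=\K\cup\xi\K^{-1}\xi\subseteq\Out(H)$.

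\begin{thm}[{\cite[Theorem 1.2 and Section 6]{BPZ}}]\label{main}
Let $G=G_1*_HG_2$, where $G_1,G_2$ are $\Oe$-groups and $H$ is finite.
\begin{enumerate}
\item[(i)] If $G$ is not profinitely symmetric, in particular if $\hG_1\not\cong\hG_2$, then
$$g(G,\W)=|A_2\backslash \hA_2\widetilde N^+\hA_1/A_1|.$$
\item[(ii)] If $G$ is profinitely symmetric but not symmetric, then $g(G,\W)=|A_2\backslash\cS/A_1|$.
\item[(iii)] If $G$ is symmetric, then $g(G,\W)=|(A_2\backslash\cS/A_1)/C_2|$, where $C_2$ acts by $\alpha\mapsto\xi\alpha^{-1}\xi$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof. We keep the plan of \cite{GZ,BPZ}, which is to solve the abstract and the profinite isomorphism problems and compare the answers. The profinite problem has two difficult points.

The first is to control the intersection of conjugates of $\hG_1$ and $\hG_2$. In \cite{BPZ,BPZ1} this comes from the Zalesskii--Melnikov theory of fixed points in profinite trees \cite{ZM1}. We obtain it by exchanging orbits in a finite $G$-set and counting fixed points (Lemma \ref{marks}).

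The second is to show that conjugating one factor by an element of $N^+$ does not change the completion. In \cite[Theorem 5.1]{BPZ} this is deduced from the structure theorem for groups acting on simply connected profinite graphs \cite[Theorem 6.6.1]{R}. We observe instead that the number of actions on a finite set in which $H$ acts freely does not depend on the amalgamation (Lemma \ref{count}).

From profinite Bass--Serre theory we then need only the existence of the standard tree. It is used once, in order to apply the hypothesis on $G_1$ and $G_2$.

As pointed out in \cite[Section 6.1]{BPZ}, the definition of $N^+$ gives no evident way of recognizing its elements; a similar set occurs in the later work \cite{BPZ2} on HNN-extensions. Our method also yields the following description, which appears to be new and is not needed for Theorem \ref{main}. Let $M_i$ be the image of $N_{\hG_i}(H)$ in $\Out(H)$, and let $M=\langle M_1,M_2\rangle$.

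\begin{thm}\label{plus}
Let $G=G_1*_HG_2$, where $G_1,G_2$ are finitely generated residually finite groups and $H$ is finite. Then
$$\widetilde N^+=\{t\in M\mid \langle M_1,t^{-1}M_2t\rangle=M\}.$$
\end{thm}

Section 2 recalls the facts that we quote and proves the lemma on fixed points. The hypothesis on the factors is applied in Section 3. Sections 4 and 5 solve the two isomorphism problems, and Theorem \ref{main} is deduced in Section 6. Section 7 contains the proof of Theorem \ref{plus} and an example.

We use \cite{S} for groups acting on trees and \cite{RZ} for profinite groups. Homomorphisms and actions of profinite groups are continuous. We write $x^g=g^{-1}xg$ and $\tau_g(x)=gxg^{-1}$, and say that an element $g$ normalizing $H$ \emph{induces} $\tau_g|_H$. As in \cite{BPZ}, the amalgamated subgroup is always proper in both factors. The sets of automorphisms of $H$ that define $A_i$, $\hA_i$, $M_i$ and $\widetilde N^+$ are unions of cosets of $\operatorname{Inn}(H)$. In the proofs we may therefore work in $\Aut(H)$, keeping the same symbols.

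\section{Preliminary results}

In this section $G=G_1*_HG_2$, where $H$ is finite and $G_1,G_2$ are any finitely generated residually finite groups.

\subsection{Standard facts}

If $U_i$ are normal subgroups of finite index in $G_i$ with $U_i\cap H=1$, then $G$ maps onto
$$G_U=(G_1/U_1)*_H(G_2/U_2).$$
This group is virtually free \cite[II.2.6]{S}, hence residually finite. Any given reduced word of $G$ stays reduced in $G_U$ when the $U_i$ are small enough. It follows that $G$ is residually finite and that the closure of $G_i$ in $\hG$ is $\hG_i$. A homomorphism from $\hG$ to a profinite group is the same as a pair of homomorphisms from $\hG_1$ and $\hG_2$ that agree on $H$; that is, $\hG=\hG_1\amalg_H\hG_2$.

The graph with vertex set $G/G_1\sqcup G/G_2$ and edge set $G/H$, where $gH$ joins $gG_1$ to $gG_2$, is a tree \cite[I.4.1]{S}. The graph defined in the same way from $\hG,\hG_1,\hG_2,H$ is a profinite tree (see \cite{ZM1} or \cite[Section 6.3]{R}). These are the \emph{standard trees}.

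For a finite set $X$ with an action of a group $L$, let $\fix_X(L)$ be the number of points fixed by all of $L$. We use two facts of Burnside \cite{B} about a finite group $F$.
\begin{enumerate}
\item[(B1)] Finite $F$-sets $X,Y$ with $\fix_X(D)=\fix_Y(D)$ for all $D\le F$ are isomorphic.
\item[(B2)] If $\chi$ is a conjugation invariant integer-valued function on the subgroups of $F$, then $m\chi=\fix_Y-\fix_Z$ for some integer $m\ge1$ and finite $F$-sets $Y,Z$.
\end{enumerate}
Both hold because the matrix $(\fix_{F/D'}(D))$, indexed by the conjugacy classes of subgroups listed by increasing order, is triangular with non-zero diagonal.

\subsection{Gluing finite actions}

Let $X_i$ be a finite $\hG_i$-set, $i=1,2$, and suppose that $X_1\cong X_2$ as $H$-sets. Identifying them along an $H$-isomorphism gives a $\hG$-set whose restriction to $\hG_i$ is isomorphic to $X_i$. We combine this classical gluing with an adjustment of fixed point numbers, in the spirit of the construction of characteristic bisets for fusion systems (see \cite{P}).

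\begin{lem}\label{marks}
Let $\pi:\hG\to Q$ be an epimorphism onto a finite group and put $Q_i=\pi(\hG_i)$. For $i=1,2$ let $\chi_i$ be an integer-valued function on the subgroups of $Q_i$, invariant under conjugation in $Q_i$. Suppose that $\chi_1=\chi_2$ on the subgroups of $\pi(H)$. If $L\le\hG_i$ and $L^g\le\hG_j$, where $g\in\hG$ and $i,j\in\{1,2\}$, then $\chi_i(\pi(L))=\chi_j(\pi(L^g))$.
\end{lem}

\begin{proof}
By (B2) we can write $m\chi_i=\fix_{Y_i}-\fix_{Z_i}$ with finite $Q_i$-sets $Y_i,Z_i$ and a common $m\ge1$. The $Q$-set $X=(Q\times_{Q_1}Z_1)\sqcup(Q\times_{Q_2}Z_2)$ contains $Z_i$ as a $Q_i$-subset. Form the $Q_i$-sets
$$X_i=(X\setminus Z_i)\sqcup Y_i,\qquad\text{so that}\qquad \fix_{X_i}=\fix_X+m\chi_i.$$
By (B1), $X_1\cong X_2$ as $H$-sets. Glue them to a $\hG$-set $X'$. Then
$$m\chi_i(\pi(L))=\fix_{X'}(L)-\fix_X(L)\qquad\text{for all }L\le\hG_i,\ i=1,2,$$
and the right-hand side does not change when $L$ is conjugated in $\hG$.
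\end{proof}

This gives the part of \cite[Corollary 3.13]{ZM1} that we need.

\begin{cor}\label{edge}
If $L\le\hG_i$ is conjugate in $\hG$ into the other factor $\hG_j$, then $L^a\le H$ for some $a\in\hG_i$.
\end{cor}

\begin{proof}
Given $\pi$, let $\chi_j=0$. Let $\chi_i(D)$ be $0$ if $D$ is conjugate in $Q_i$ into $\pi(H)$, and $1$ otherwise. By Lemma \ref{marks}, the closed set $\{a\in\hG_i\mid\pi(L^a)\le\pi(H)\}$ is non-empty. These sets decrease with $\ker\pi$, so by compactness they have a common element $a$. Then $L^a\le H$.
\end{proof}

\section{$\Oe$-groups}

Let $G$ be as in Section 2.

\begin{lem}\label{elliptic}
Let $R$ be an $\Oe$-group and let $\psi:\widehat R\to\hG$ be a monomorphism.
\begin{enumerate}
\item[(i)] The group $\psi(\widehat R)$ is conjugate in $\hG$ into $\hG_1$ or $\hG_2$.
\item[(ii)] If $\psi(R)\le G$, then $\psi(R)$ fixes a vertex of the standard tree of $G$.
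\end{enumerate}
\end{lem}

\begin{proof}
(i) This is the definition of an $\Oe$-group, applied to the standard tree of $\hG$.

(ii) Let $x\in\psi(R)$. The factors $\hG_i$ have finite images in $\widehat{G_U}$, so by (i) the image of $x$ in every $G_U$ has finite order. A cyclically reduced word of length at least $2$ stays cyclically reduced in some $G_U$, and has infinite order there. Hence $x$ is not conjugate to such a word, and so it fixes a vertex. A finitely generated group each of whose elements fixes a vertex has a common fixed vertex \cite[I.6.5]{S}.
\end{proof}

In Sections 4--6 the factors of all amalgamated free products are $\Oe$-groups. The members of $\W$ are the groups
$$G(\alpha)=\langle G_1,G_2\mid h_1=\alpha(h)_2\ \ (h\in H)\rangle,\qquad\alpha\in\Aut(H),$$
where the subscript indicates the factor in which an element of $H$ is taken. We identify $H$ with its copy in $G_1$ and write $\hG(\alpha)$ for the completion. Thus $G=G(1)$.

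An isomorphism between two amalgamated free products, or between their completions, is called \emph{straight} if it maps the $i$-th factor onto a conjugate of the $i$-th factor for $i=1,2$. It is called \emph{crossed} if it maps each factor onto a conjugate of the factor with the other index.

\section{The abstract isomorphism problem}

The next statement is contained in \cite[Proposition 3.2]{BPZ1}. We prove it by a standard comparison of the two trees.

\begin{prop}\label{abstract}
Let $B=B_1*_KB_2$ with $|K|=|H|$, and let $\psi:B\to G$ be an isomorphism. After composing $\psi$ with an inner automorphism, one has $\{\psi(B_1),\psi(B_2)\}=\{G_1,G_2\}$, and hence $\psi(K)=H$.
\end{prop}

\begin{proof}
Let $T$ and $T'$ be the standard trees of $B$ and $G$, and write $B_v$, $B_e$ for stabilizers in $B$. In either tree a subgroup fixing two vertices fixes an edge, and so has order at most $|H|$. Vertex stabilizers are larger than this. By Lemma \ref{elliptic}(ii), the group $\psi(B_v)$ therefore fixes exactly one vertex $f(v)$ of $T'$. The map $f$ is $\psi$-equivariant, and the same construction for $\psi^{-1}$ gives its inverse.

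Since $B$ is transitive on edges, the length $k\ge1$ of the geodesic $[f(v),f(w)]$ is the same for all edges $e=vw$ of $T$. The group $\psi(B_e)$ fixes this geodesic and has order $|H|$, so it is the full stabilizer of its first edge. Any other edge of $T$ at $v$ is $be$ with $b\in B_v\setminus B_e$, and $\psi(b)$ moves that first edge. Thus the geodesics assigned to distinct edges at $v$ leave $f(v)$ in distinct directions. Consequently $f$ multiplies all distances by $k$. As $f$ is onto, $k=1$.

So $\psi(B_1)$ and $\psi(B_2)$ are the stabilizers of the two ends of an edge of $T'$, and we may translate this edge to $1H$. Finally, $K=B_1\cap B_2$ and $H=G_1\cap G_2$.
\end{proof}

\begin{thm}\label{abstract iso}
A straight isomorphism $G(\alpha)\to G(\delta)$ exists if and only if $\delta\in A_2\alpha A_1$.
\end{thm}

\begin{proof}
By Proposition \ref{abstract}, up to an inner automorphism a straight isomorphism restricts to automorphisms $\beta_i$ of $G_i$ preserving $H$. Such a pair $\beta_1,\beta_2$ extends to an isomorphism $G(\alpha)\to G(\delta)$ exactly when $\delta\beta_1=\beta_2\alpha$ on $H$.
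\end{proof}

\section{The profinite isomorphism problem}

We first put an isomorphism into normal form. The argument is that of \cite[Proposition 3.3]{BPZ1}, with Corollary \ref{edge} as its input.

\begin{prop}\label{profinite}
Let $B=B_1*_KB_2$ with $|K|=|H|$, and let $\psi:\hB\to\hG$ be an isomorphism. There are $x_1,x_2\in\hG$ and a permutation $\sigma$ of $\{1,2\}$ such that $\tau_{x_i}\psi$ maps $\hB_i$ onto $\hG_{\sigma(i)}$ and $K$ onto $H$, for $i=1,2$.
\end{prop}

\begin{proof}
Call the conjugates of the two factors of $\hB$ or $\hG$ its vertex groups. By Corollary \ref{edge}, neither factor is conjugate into the other. Also, a closed subgroup of a profinite group is never properly contained in a conjugate of itself, as one sees by comparing orders in finite quotients. So the vertex groups form two conjugacy classes, with no proper inclusions among them.

For a vertex group $V$ of $\hB$, Lemma \ref{elliptic}(i) gives vertex groups $W$ of $\hG$ and $V'$ of $\hB$ with $V\le\psi^{-1}(W)\le V'$. Hence $\psi(V)=W$. It follows that $\tau_{x_i}\psi(\hB_i)=\hG_{\sigma(i)}$ for some $x_i$ and some permutation $\sigma$. The subgroup $\tau_{x_i}\psi(K)$ of $\hG_{\sigma(i)}$ is conjugate into the other factor. By Corollary \ref{edge}, after multiplying $x_i$ on the left by an element of $\hG_{\sigma(i)}$, this subgroup lies in $H$. It equals $H$ because $|K|=|H|$.
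\end{proof}

The next lemma is the usual proof that finitely generated profinite groups are Hopfian, applied only to actions in which $H$ acts freely. Counts of this kind are familiar from the enumeration of free subgroups of virtually free groups \cite{M}.

\begin{lem}\label{count}
Every epimorphism $\varphi:\hG(\alpha)\to\hG$ with $\varphi(H)=H$ is an isomorphism.
\end{lem}

\begin{proof}
For a finite set $X$, let $\Omega_\alpha$ be the set of homomorphisms $\hG(\alpha)\to\Sym(X)$ under which $H$ acts freely. For a free action $\rho:H\to\Sym(X)$, let $e_i(\rho)$ be the number of its extensions to $G_i$. This number is finite because $G_i$ is finitely generated, and
$$|\Omega_\alpha|=\sum_{\rho\text{ free}}e_1(\rho\alpha)\,e_2(\rho).$$
Any two free actions of $H$ on $X$ are conjugate in $\Sym(X)$. Hence $e_1(\rho\alpha)=e_1(\rho)$, and $|\Omega_\alpha|=|\Omega_1|$.

Composition with $\varphi$ is an injection $\Omega_1\to\Omega_\alpha$, and therefore a bijection. So every member of $\Omega_\alpha$ kills $\ker\varphi$. Apply this to the regular action on $X=\hG(\alpha)/U$, where $U$ is open and normal with $U\cap H=1$. We get $\ker\varphi\le U$ for all such $U$, whence $\ker\varphi=1$.
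\end{proof}

\begin{thm}\label{profinite iso}
A straight isomorphism $\hG(\alpha)\to\hG$ exists if and only if $\alpha\in\K$.
\end{thm}

\begin{proof}
By definition, $\alpha\in\K$ means that
\begin{equation}\label{eq}
\beta_2\alpha=\tau_n\beta_1\quad\text{on }H
\end{equation}
for some $n\in N^+$ and some $\beta_i\in\Aut(\hG_i)$ preserving $H$.

Let $\psi$ be a straight isomorphism and take $x_1,x_2$ from Proposition \ref{profinite}. Put $\beta_i=\tau_{x_i}\psi|_{\hG_i}$ and $n=x_2x_1^{-1}$. Applying $\tau_{x_2}\psi$ to the relations $h_1=\alpha(h)_2$ gives \eqref{eq}; in particular $n$ normalizes $H$. The isomorphism $\tau_{x_1}\psi$ maps the two factors onto $\hG_1$ and $\hG_2^{\,n}$, so $n\in N^+$.

Conversely, if \eqref{eq} holds, then $\beta_1$ and $\tau_n^{-1}\beta_2$ define a homomorphism $\varphi:\hG(\alpha)\to\hG$ with $\varphi(H)=H$. It is onto because $n\in N^+$. By Lemma \ref{count} it is an isomorphism, and it is straight by construction.
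\end{proof}

\section{The genus}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{abstract}, every isomorphism between members of $\W$ is straight or crossed, and a crossed one exists only if $G$ is symmetric. By Proposition \ref{profinite}, every isomorphism between their completions is straight or crossed, and a crossed one exists only if $G$ is profinitely symmetric.

In case (i) all these isomorphisms are straight. By Theorem \ref{profinite iso}, the members of $\W$ with completion isomorphic to $\hG$ are the $G(\alpha)$ with $\alpha\in\K$. By Theorem \ref{abstract iso}, their isomorphism classes correspond to the double cosets $A_2\backslash\K/A_1$.

In cases (ii) and (iii) put $\alpha^*=\xi\alpha^{-1}\xi$, so that $\alpha^{**}=\alpha$. The maps $\gamma$ on the first factor and $\gamma^{-1}$ on the second turn the relations $h_1=\alpha(h)_2$ into $\xi(h)_2=(\xi^{-1}\alpha(h))_1$, which are the relations of $G(\alpha^*)$. They thus define a crossed isomorphism $\hG(\alpha)\cong\hG(\alpha^*)$, and in case (iii) also $G(\alpha)\cong G(\alpha^*)$. Composition with it interchanges straight and crossed isomorphisms. Therefore $\hG(\alpha)\cong\hG$ if and only if $\alpha\in\K$ or $\alpha^*\in\K$, that is, $\alpha\in\cS$.

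In case (ii) the abstract isomorphism classes are again the double cosets. In case (iii), $G(\alpha)\cong G(\delta)$ if and only if $\delta\in A_2\alpha A_1\cup A_2\alpha^*A_1$. Here $\xi A_1\xi^{-1}=A_2$, so $*$ permutes the double cosets, and the isomorphism classes are its orbits.
\end{proof}

\begin{rem}
One can also let the embeddings of $H$ vary, as in \cite[Theorem 1.4]{BPZ}. Let $\mathcal F$ be the family of all $B=G_1*_{H_1=H_2}G_2$ with $H_i\cong H$. The \emph{type} of $B$ is the unordered pair formed by the isomorphism classes of $(G_1,H_1)$ and $(G_2,H_2)$; its \emph{profinite type} is defined in the same way with $\hG_i$. By Propositions \ref{abstract} and \ref{profinite} these are isomorphism invariants of $B$ and $\hB$ respectively. Up to isomorphism, the groups of the same type as $B$ form the family $\W_B$ obtained by regluing $H_1$ and $H_2$. If $B$ has the profinite type of $G$, then transporting the gluing of $G$ gives a member of $\W_B$ with completion $\hG$. Hence $g(G,\mathcal F)=\sum_B g(B,\W_B)$, with one summand for each type having the profinite type of $G$, represented by a group $B$ with $\hB\cong\hG$.
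\end{rem}

\section{The set $N^+$}

Here $G$ is again as in Section 2; note that Lemma \ref{count} did not use the $\Oe$ hypothesis. The following lemma is a consequence of \cite[Proposition 2.4]{BPZ}. We derive it from Lemma \ref{marks} by encoding automorphisms by their graphs, as is done for bisets in \cite{P}.

\begin{lem}\label{normalizer}
The automorphisms of $H$ induced by $N_{\hG}(H)$ are exactly those in $M$.
\end{lem}

\begin{proof}
Clearly every element of $M$ is induced. By compactness there is a finite quotient $\pi:\hG\to Q$, injective on $H$, such that $N_{Q_i}(H)$ induces only elements of $M_i$, for $i=1,2$. We apply Lemma \ref{marks} to
$$G\times H=(G_1\times H)*_{H\times H}(G_2\times H)$$
and the quotient $Q\times H$ of its completion. For $s\in\Aut(H)$ put $\Delta_s=\{(s(h),h)\mid h\in H\}$. Let $\chi_i$ be the indicator function of the set of $(Q_i\times H)$-conjugates of the groups $\Delta_s$ with $s\in M$.

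If such a conjugate $\tau_{(a,b)}(\Delta_s)$ lies in $H\times H$, then $a$ normalizes $H$, and the conjugate is $\Delta_{s'}$ with $s'=\tau_as\tau_b^{-1}\in M$. So on subgroups of $H\times H$ both $\chi_1$ and $\chi_2$ are the indicator function of $\{\Delta_s\mid s\in M\}$. If $n\in N_{\hG}(H)$ induces $t$, then $\tau_{(n,1)}(\Delta_1)=\Delta_t$, and Lemma \ref{marks} gives $t\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plus}]
Let $n\in N^+$ induce $t$. Then $t\in M$ by Lemma \ref{normalizer}. By Lemma \ref{count}, the identity on $\hG_1$ and $\tau_n^{-1}$ on $\hG_2$ define an isomorphism $\hG(t)\to\hG$, which is the identity on $H$. By Lemma \ref{normalizer} applied to $G(t)$, the normalizer of $H$ in $\hG(t)$ induces $\langle M_1,t^{-1}M_2t\rangle$. So this group equals $M$.

For the converse we adapt the counting proof of Gasch\"utz's lemma on lifting generators \cite{Ga}. Let $t\in M$ satisfy $\langle M_1,t^{-1}M_2t\rangle=M$, and let $\pi:\hG\to Q$ be a finite quotient injective on $H$. For $s\in\{1,t\}$ and $Q_1\le L\le Q$ put
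$$E_s(L)=\{x\in N_Q(H)\mid x\text{ induces }s,\ Q_2^x\le L\}.$$
If either $E_s(L)$ is non-empty, then $N_L(H)$ induces all of $\langle M_1,s^{-1}M_2s\rangle=M$. In that case some $l\in L$ induces $t$, and $E_t(L)=E_1(L)\,l$. Thus $|E_t(L)|=|E_1(L)|$ for every $L$.

Let $c_s(L)$ be the number of $x\in E_s(L)$ with $\langle Q_1,Q_2^x\rangle=L$. Since $|E_s(L)|=\sum_{Q_1\le L'\le L}c_s(L')$, induction on $|L|$ gives $c_t(L)=c_1(L)$. Taking $x=1$ shows that $c_1(Q)\ge1$. Hence the closed set
$$\{n\in\hG\mid \pi(n)\text{ induces }t,\ \langle Q_1,Q_2^{\pi(n)}\rangle=Q\}$$
is non-empty. These sets decrease with $\ker\pi$, so they have a common element. It lies in $N^+$ and induces $t$.
\end{proof}

\begin{rem}
If $M=M_2M_1$, then $1\in\widetilde N^+\subseteq\hA_2\hA_1$, and so $\K=\hA_2\hA_1$. This happens when $\Out(H)$ is abelian, and when some $M_i$ is trivial in $\Out(H)$. The latter holds if $H$ is central in $G_i$, a retract of $G_i$, self-normalizing in $\hG_i$, or a direct factor of $N_{\hG_i}(H)$. We recover \cite[Theorem 1.3]{BPZ}.
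\end{rem}

\begin{exa}
Let $S$ be a non-abelian finite simple group with $\Out(S)=1$, such as the Mathieu group of degree $11$, and let $H=S^7$. Then $H$ is normal in $\Aut(H)=S\wr\Sym(7)$, with quotient $\Out(H)=\Sym(7)$. Let $G_1,G_2\le\Aut(H)$ be the preimages of $M_1=\langle(1\,2\,3)\rangle$ and $M_2=\langle(1\,2\,\ldots\,7)\rangle$. Being finite, they are $\Oe$-groups \cite[Theorem 2.10]{ZM1}, and their orders differ. The group $A_i=\hA_i$ is the normalizer of $M_i$ in $\Sym(7)$. So $A_1=\Sym(3)\times\Sym(4)$, and $A_2$ is the affine group of the line $\mathbb F_7$.

Any $3$-cycle and any $7$-cycle generate $\Alt(7)$, by Jordan's theorem on primitive groups. Theorem \ref{plus} therefore gives $\widetilde N^+=\Alt(7)$, and $\K=\Sym(7)$. By Theorem \ref{main}(i), the genus is the number of orbits of the affine group on the $35$ three-element subsets of $\mathbb F_7$. The orbit of $\{0,1,2\}$ has size $21$ and that of $\{1,2,4\}$ has size $14$. Hence $g(G_1*_HG_2,\W)=2$.
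\end{exa}

\end{document}
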